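# Adiabatic Lyapunov exponents to all orders, and a counterexample to a conjecture of Fedotov and Klopp

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fedotov and Klopp computed, with error $o(1)$, the Lyapunov exponent of a periodic Schrödinger operator under a slow periodic perturbation with one well per period. We extend their theorem to arbitrary ergodic backgrounds and arbitrary non-constant analytic perturbations, assuming only that the critical values fall in spectral gaps. We show that the error is $O(\varepsilon^2)$, and we obtain a complete expansion with exponentially small remainder. Fedotov and Klopp also conjectured that one unbounded vertical branch of the iso-energy curve forces singular spectrum. We show that this is false, even for a sum of two cosines.

## 1. Introduction

We study the operators
$$H_{\varepsilon,\zeta}=H^0+W(\varepsilon x+\zeta),\qquad H^0=-\frac{d^2}{dx^2}+V(x),$$
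on $L^2(\mathbb R)$ as $\varepsilon\to0$. Here $W$ is non-constant, real analytic and $2\pi$-periodic. Let $\Sigma$ be the spectrum of $H^0$, and let $\gamma(z)$ be its Lyapunov exponent at energy $z\in\mathbb C$. Let $\Theta(E,\varepsilon)$ be the Lyapunov exponent of $H_{\varepsilon,\zeta}$, and put
$$\Theta_0(E)=\frac1{2\pi}\int_0^{2\pi}\gamma(E-W(\xi))\,d\xi .$$

### 1.1. Previous results

Suppose that $V\in L^2_{\rm loc}$ is $1$-periodic, with dispersion relation $\mathbf E(\kappa)$. The real iso-energy curve is $\{(\xi,\kappa):\mathbf E(\kappa)+W(\xi)=E\}$. It has an unbounded *vertical* branch whenever $E-W(\xi)$ crosses an isolated band. It has a *closed* branch whenever $E-W(\xi)$ enters a band and leaves through the same edge.

Fedotov and Klopp [FK1, Theorem 1.1] assume the following.

* **(F1)** $W$ has exactly one maximum and one minimum per period, both non-degenerate.
* **(F2)** For $E$ in a compact interval $J$, the window $E-W(\mathbb R)$ contains one or more isolated bands in its interior and meets no other band.

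They prove that, for $E\in J$ and small irrational $\varepsilon/2\pi$,
$$\Theta(E,\varepsilon)=\Theta_0(E)+o(1).\tag{1.1}$$
Their sum of tunneling actions $\frac1{4\pi}\sum S(\mathfrak g)$ is $\Theta_0$. It follows that the spectrum in $J$ is singular. They also state:

> **Conjecture** [FK1]. If, in a given energy interval, the iso-energy curve has a real branch that is an unbounded vertical curve, then in the adiabatic limit the Lyapunov exponent is positive and the spectrum is singular in this interval.

Marx and Najar [MN] published a proof of the conjecture and of (1.1) for general analytic $W$ (Theorems 1.2 and 3.1 of the arXiv version). They assume that there is a vertical branch, that no branch is a point, and that the window contains only isolated bands. Closed branches are allowed. Theorem B below shows that these statements do not hold in that generality.

Islands of absolutely continuous spectrum caused by resonances were found in [FK2] in a different geometry, with two closed branches and no vertical one.

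### 1.2. New results

In the first theorem $V$ need not be periodic. Let $T$ be an invertible measure-preserving map of a probability space $(\Omega,\mathbb P)$. Let $V_\omega(x)$ be real and jointly measurable, with
$$V_{T\omega}(x)=V_\omega(x+1),\qquad \sup_\omega\|V_\omega\|_{L^2(0,1)}<\infty .$$
We assume that $\Sigma$ does not depend on $\omega$. For ergodic $T$ this holds after discarding a null set.

Lyapunov exponents are defined as $\lim n^{-1}\langle\log\|M(n,0)\|\rangle$. Here $M$ is the transfer matrix, and $\langle\cdot\rangle$ is the average over $\omega$ and over the phase.

**Theorem A.** *Let $J\subset\mathbb R$ be compact, and assume that*
$$E-W(\xi)\notin\Sigma\quad\text{whenever }E\in J,\ \xi\in\mathbb R,\ W'(\xi)=0.\tag{C}$$
*Then there are $C,\varepsilon_0>0$ and functions $\Theta_j:J\to\mathbb R$, $j\ge2$, with $|\Theta_j|\le C^jj!$, such that*
$$\Big|\Theta(E,\varepsilon)-\Theta_0(E)-\sum_{j=2}^{p-1}\Theta_j(E)\varepsilon^j\Big|\le C^p\,p!\,\varepsilon^p$$
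*for all $E\in J$, $0<\varepsilon<\varepsilon_0$ and $p\ge2$.*

Thus $\Theta=\Theta_0+O(\varepsilon^2)$, and truncation at $p\approx1/(C\varepsilon)$ leaves an error $O(e^{-c/\varepsilon})$.

Theorem A applies to periodic, quasi-periodic and random backgrounds. It allows any number of critical points, degenerate or not, and no band has to be isolated. If the only critical points are the two in (F1), then (F2) implies (C). If $\Sigma$ is nowhere dense, then (C) holds on an open dense set of energies.

Since $\gamma$ is continuous and positive off $\Sigma$, we have $\inf_J\Theta>0$ for small $\varepsilon$. When the family $H_{\varepsilon,\zeta}$ is ergodic, the Ishii–Pastur theorem [PF] shows that its spectrum in $J$ is almost surely singular.

**Theorem B.** *There is $\lambda_0>0$ with the following property. Let $V$ be continuous, even and $1$-periodic, with $\|V\|_\infty\le\lambda_0$. Assume that its first two bands $[e_1,e_2]$ and $[e_3,e_4]$ satisfy $e_2<e_3$. (An example is $V=\lambda\cos2\pi x$ with $0<\lambda\le\lambda_0$.) Consider either of the following families:*

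* **(I)** $W=\alpha\cos\xi$, *with* $6<\alpha<7$ *and* $J_\alpha=(4,5)$;
* **(II)** $W=\alpha\cos\xi+\frac32\cos2\xi$, *with* $5.5<\alpha<5.7$ *and* $J_\alpha=(e_2,e_3)+\min W$.

*For a residual set of $\alpha$, and for every non-degenerate interval $J\subset J_\alpha$, there is an open set of $\varepsilon>0$, accumulating at $0$, on which the following holds whenever $\varepsilon/2\pi$ is irrational:*

1. *$\Theta(E,\varepsilon)=0$ for $E$ in a subset of $J$ of positive measure;*
2. *$H_{\varepsilon,\zeta}$ has absolutely continuous spectrum in $J$ for every real $\zeta$.*

In both families, for every $E\in J_\alpha$, the iso-energy curve has two vertical branches and one closed branch per period (see §4.1). Hence **the conjecture is false**.

Family (I) satisfies (F1). Family (II) satisfies (F2) and all the hypotheses of [MN]. In each family (C) fails at just one critical point per period, so (C) cannot be dropped from Theorem A.

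### 1.3. Methods

We do not use the complex WKB method. For Theorem A we complexify the phase, following Herman [H] and Sorets–Spencer [SS]. As in Avila's global theory [A], the exponent is convex in $\operatorname{Im}\zeta$, and affine where the cocycle is uniformly hyperbolic. See [HM] for a use of these ideas at large coupling. The new point is that hyperbolicity persists down to $\operatorname{Im}\zeta=e^{-c/\varepsilon}$.

For Theorem B we first take $\varepsilon=2\pi/q$. By a Chambers-type formula (compare [JM]), only two Fourier coefficients of the discriminant in $\zeta$ matter. The vertical branches produce two ladders of eigenvalues, which move in opposite directions as $\zeta$ varies. As $\alpha$ varies, levels of the closed branch pass through the ladders and relabel them. So the $j$-th eigenvalue must reverse its direction of motion, and at that moment both coefficients are exponentially small. A KAM theorem from [AFK] then gives the result for nearby irrational frequencies.

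## 2. Invertible Schrödinger operators

This section collects versions of classical facts [CT, J, R] for complex potentials.

Let $U$ be complex, with $\sup_x\|U\|_{L^2(x,x+1)}\le K$. Let $h=h_U=-d^2/dx^2+U$, with domain $H^2(\mathbb R)$. Then
$$\|\psi\|_{H^2}\le C(\|h\psi\|+\|\psi\|).$$
For a solution of $h\psi=0$ we write $\Psi=(\psi,\psi')$, so that $\Psi(x')=M_U(x',x)\Psi(x)$. On a unit interval, the value of $|\Psi|$ at any point is comparable to the $L^2$ and $H^1$ norms of $\psi$.

Call $U$ *$R$-regular* if $\|\psi\|\le R\|h\psi\|$ for all $\psi\in H^2$. The adjoint $h_{\bar U}$ then satisfies the same bound, so $h$ is invertible.

For smooth bounded $g$ we have $e^ghe^{-g}=h+2g'\partial_x+g''-g'^2$. When $g'$ and $g''$ are small, a Neumann series inverts this operator. This gives the Combes–Thomas bound
$$\|h^{-1}f\|_{H^2(X)}\le Ce^{-c\operatorname{dist}(X,\operatorname{supp}f)}\|f\|,\tag{2.1}$$
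where $C$ and $c$ depend only on $K$ and $R$.

**Lemma 1.** *Let $I$ be a closed interval, possibly unbounded. Let $\mathcal F:I\to\mathbb C$ be bounded, with $\operatorname{dist}(\mathcal F(I),\Sigma)\ge d>0$ and with sufficiently small Lipschitz constant. Put $h=H^0-\mathcal F$.*

*(a) If $I=\mathbb R$, then $V-\mathcal F$ is $4/d$-regular.*

*(b) Let $X\subset I$ be an interval at distance $\ell\ge2$ from $\mathbb R\setminus I$. Let $I_\partial$ be the part of $I$ within distance $1$ of its endpoints. Then, for $\psi\in H^2(I)$,*
$$\|\psi\|_{H^2(X)}\le C\|h\psi\|_{L^2(I)}+Ce^{-c\ell}\|\psi\|_{H^1(I_\partial)}.$$

*The smallness threshold and the constants depend only on $d$ and on the bounds for $V$ and $\mathcal F$.*

*Proof.* (a) Take a partition $\sum\chi_k^2=1$, with supports of length $2m$ centred at $km$, and with $|\chi_k'|+|\chi_k''|\le C/m$. Since $H^0$ is self-adjoint,
$$d\|\chi_k\psi\|\le\|(H^0-\mathcal F(km))\chi_k\psi\|.$$
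Summing squares gives
$$d\|\psi\|\le\|h\psi\|+Cm\operatorname{Lip}(\mathcal F)\|\psi\|+Cm^{-1}(\|h\psi\|+\|\psi\|).$$
Choose $m$ large, and then $\operatorname{Lip}(\mathcal F)$ small.

(b) Extend $\mathcal F$ by constants outside $I$, so that (a) applies. Let $\chi$ be a cutoff supported in $I$ and equal to $1$ on $I\setminus I_\partial$. Apply (2.1) to $\chi\psi=h^{-1}(\chi h\psi+[h,\chi]\psi)$. ∎

**Lemma 2.** *Let $U$ be $R$-regular. Up to scalar factors there are unique nonzero solutions $\psi_\pm$ that are square integrable at $\pm\infty$, and they are independent. Let $\Pi(U)$ be the projection of $\mathbb C^2$ onto $\mathbb C\Psi_+(0)$ along $\mathbb C\Psi_-(0)$.*

*(a) We have $\|\Pi(U)\|\le C$, and $|\Psi_+(x)|\le Ce^{-cx}|\Psi_+(0)|$ for $x\ge0$.*

*(b) The map $u\mapsto\Pi(U+u)$ is holomorphic and bounded by $C$ on the ball $\|u\|_\infty<1/(2R)$.*

*(c) If $\tilde U$ is also $R$-regular and $\tilde U=U$ on $[-n,n]$, where $n\ge1$, then $\|\Pi(U)-\Pi(\tilde U)\|\le Ce^{-cn}$.*

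*Proof.* Let $\chi$ be smooth, equal to $0$ for $x\le-1$ and to $1$ for $x\ge-1/2$. Given a solution $\psi$, put $g=h^{-1}[h,\chi]\psi$. Then
$$\psi=\big((1-\chi)\psi+g\big)+\big(\chi\psi-g\big)$$
is a sum of two solutions, square integrable at $+\infty$ and at $-\infty$ respectively.

Each of these two spaces of solutions has dimension at most one, because the Wronskian is constant. So they are complementary lines, and $\Pi(U)\Psi(0)=(g(0),g'(0))$.

Now (a) follows from (2.1), and (b) follows from the Neumann series. For (c), use $g-\tilde g=h_{\tilde U}^{-1}(\tilde U-U)g$ and (2.1). ∎

Using Hilbert–Schmidt norms, define
$$F(U)=\log\frac{|\Psi_+(0)|}{|\Psi_+(1)|}=\log\frac{\|\Pi(U)\|}{\|M_U(1,0)\Pi(U)\|}.$$
A measurable family $(U_p)$ on a probability space is *stationary* if $U_{Sp}=U_p(\cdot+1)$ for a measure-preserving map $S$.

**Lemma 3.** *Let $(U_p)$ be a stationary family of $R$-regular potentials.*

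*(a) Its Lyapunov exponent is positive and equals $\mathbb E F(U_p)$.*

*(b) Let $u_{p,\tau}\in L^\infty$ be stationary in $p$ and holomorphic in $\tau$, with $\|u_{p,\tau}\|_\infty\le C|\tau|$. Then the Lyapunov exponent of $U_p+u_{p,\tau}$ is harmonic near $\tau=0$.*

*Proof.* (a) By Lemma 2(a), the angle between $\Psi_+(n)$ and $\Psi_-(n)$ is bounded below. Constancy of the Wronskian gives $|\Psi_+(n)||\Psi_-(n)|\asymp|\Psi_+(0)||\Psi_-(0)|$. Since $\Psi_+$ decays exponentially,
$$\log\|M_{U_p}(n,0)\|=\log\frac{|\Psi_+(0)|}{|\Psi_+(n)|}+O(1)=\sum_{k=0}^{n-1}F(U_{S^kp})+O(1).$$

(b) Choose measurably a unit vector $v_p$ in the range of $\Pi(U_p)$. Put $v_p(\tau)=\Pi(U_p+u_{p,\tau})v_p$. On a disc independent of $p$, this vector is holomorphic and has norm between $1/2$ and $2$.

The transfer matrix over $[0,1]$ maps $v_p(\tau)$ to $\mu_p(\tau)v_{Sp}(\tau)$. The scalar $\mu_p$ is holomorphic and uniformly bounded away from $0$ and $\infty$. By (a) and stationarity, the exponent equals $-\mathbb E\log|\mu_p(\tau)|$, which is harmonic. ∎

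## 3. Proof of Theorem A

### 3.1. Loops that avoid the spectrum

**Proposition 4.** *Let $\mathcal E$ be $2\pi$-periodic, holomorphic and bounded in a strip around $\mathbb R$, with $\operatorname{dist}(\mathcal E(\mathbb R),\Sigma)\ge d>0$. Let $L$ be the Lyapunov exponent of $V_\omega(x)-\mathcal E(\varepsilon x+\xi)$. Then there are real numbers $\ell_j$, with $|\ell_j|\le C^{j+1}j!$, such that*
$$\Big|L-\sum_{j<p}\ell_j\varepsilon^j\Big|\le C^{p+1}p!\,\varepsilon^p\qquad(p\ge1,\ 0<\varepsilon<\varepsilon_0).$$
*Moreover,*
$$\ell_0=\frac1{2\pi}\int_0^{2\pi}\gamma(\mathcal E(\xi))\,d\xi,\qquad \ell_1=0 .$$
*The constants depend only on $d$, the strip, and the bounds for $V$ and $\mathcal E$.*

*Proof.* **The expansion.** Fix a small $r>0$. For $n\ge1$ and complex $t$ with $|t|\le r/n$, put
$$U_{n,t}(x)=V_\omega(x)-\mathcal E\big(\xi+tx\mathbf 1_{|x|\le n}\big).$$
This differs by $O(r)$ in $L^\infty$ from the $1/d$-regular potential $V_\omega-\mathcal E(\xi)$. So it is $2/d$-regular.

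By Lemma 2(b), the matrices $\Pi_n(t)=\Pi(U_{n,t})$ and $G_n(t)=M_{U_{n,t}}(1,0)\Pi_n(t)$ are holomorphic in $t$. They stay within $O(r)$ of their values at $t=0$, whose norms are bounded above and below. Therefore
$$F_n(t)=\tfrac12\log\operatorname{tr}\big[\Pi_n(t)\Pi_n(\bar t)^*\big]-\tfrac12\log\operatorname{tr}\big[G_n(t)G_n(\bar t)^*\big]$$
is holomorphic and bounded. For real $t$ it equals $F(U_{n,t})$.

Put $f_1=\langle F_1\rangle$, and $f_n=\langle F_n-F_{n-1}\rangle$ for $n\ge2$. Lemma 2(c) gives $|f_n(t)|\le Ce^{-cn}$ for $|t|\le r/n$. So the Taylor coefficients of $f_n$ satisfy
$$|f_{n,j}|\le Ce^{-cn}(n/r)^j.\tag{3.1}$$
Define $\ell_j=\sum_nf_{n,j}$. The bound on $\ell_j$ follows from $\sum_ne^{-cn}n^j\le C^{j+1}j!$. The formula for $\ell_0$ follows from Lemma 3(a).

Let $m=\lfloor r/(2\varepsilon)\rfloor$. The actual potential is $4/d$-regular by Lemma 1(a), and it agrees with $U_{m,\varepsilon}$ on $[-m,m]$. Lemmas 2(c) and 3(a) give
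$$L=\sum_{n\le m}f_n(\varepsilon)+O(e^{-c/\varepsilon}).$$
By (3.1),
$$\Big|f_n(\varepsilon)-\sum_{j<p}f_{n,j}\varepsilon^j\Big|\le2Ce^{-cn}(n\varepsilon/r)^p\qquad(n\le m),$$
$$\sum_{j<p}|f_{n,j}|\varepsilon^j\le Cpe^{-cn}(2n\varepsilon/r)^p\qquad(n>m).$$
Sum over $n$ and use $e^{-c/\varepsilon}\le p!(\varepsilon/c)^p$. This proves the remainder estimate.

**The linear term.** For $z\notin\Sigma$ and $w\in\mathbb C$, define, with $t$ real,
$$\eta_z(w)=\lim_{n\to\infty}\frac d{dt}\Big|_{t=0}\mathbb E\,F\big(V_\omega-z-twx\mathbf 1_{|x|\le n}\big).$$
By Lemma 2(b), each term is real-linear in $w$ and continuous in $z$. The argument for (3.1) shows that the limit is locally uniform. Thus $\eta$ is a continuous real $1$-form on $\mathbb C\setminus\Sigma$. By the chain rule,
$$2\pi\ell_1=\int_{\mathcal E}\eta ,$$
where the integral is over the loop $\xi\mapsto\mathcal E(\xi)$.

Apply this to the loop $z+\tau e^{i\xi}$, with $|\tau|<\operatorname{dist}(z,\Sigma)$. For each $\varepsilon$, the exponent is harmonic in $\tau$ on this disc by Lemma 3(b), and it depends only on $|\tau|$. So it equals $\gamma(z)$ for every $\varepsilon$. Hence $\eta$ has integral zero around every small circle.

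By Green's theorem, the mollifications of $\eta$ are closed. Therefore $\eta$ has integral zero over every cycle that is null-homologous in $\mathbb C\setminus\Sigma$.

The loops $\mathcal E(\xi)$ and $\overline{\mathcal E(\xi)}$ have opposite winding numbers about each point of $\Sigma\subset\mathbb R$. So their sum is null-homologous. Since $F(\bar U)=F(U)$, the form $\eta$ has the same integral over both loops. That integral is therefore zero. ∎

### 3.2. Hyperbolicity exponentially close to the real axis

Put $\mathcal E_y(\xi)=E-W(\xi+iy)$.

**Lemma 5.** *Assume (C). There are $y_0,c_*,C>0$ such that the following hold for all $E\in J$.*

*(a) For $0<y\le y_0$, we have $\operatorname{dist}(\mathcal E_y(\mathbb R),\Sigma)\ge y/C$.*

*(b) For small $\varepsilon$ and $e^{-c_*/\varepsilon}\le y\le y_0$, every potential $V_\omega(x)-\mathcal E_y(\varepsilon x+\xi)$ is $C/y$-regular.*

*Proof.* There are finitely many critical points per period. For $k=1,2,3$, let $\mathcal B_k$ be the union of the closed intervals of radius $kr$ centred at the critical points. By (C), we can choose $r,d,y_0>0$ so that the intervals forming $\mathcal B_3$ are disjoint and
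$$\operatorname{dist}(\mathcal E_y(\mathcal B_3),\Sigma)\ge d\qquad(E\in J,\ 0\le y\le y_0).$$

We have $\operatorname{Im}W(\xi+iy)=yW'(\xi)+O(y^3)$. Decrease $y_0$ if necessary. Then, outside $\mathcal B_1$, this quantity has the sign of $W'$ and modulus at least $cy$. This proves (a).

Choose a smooth periodic function $s$, with $|s|\le1$ and $sW'\ge0$, that vanishes on $\mathcal B_1$ and equals $\operatorname{sgn}W'$ outside $\mathcal B_2$. Let $X=\{x:\varepsilon x+\xi\in\mathcal B_2\}$, and let $h=H^0-\mathcal E_y(\varepsilon x+\xi)$. For $\psi\in H^2$, integration by parts gives
$$\operatorname{Im}\int s\,(h\psi)\bar\psi\,dx=\int s\,\operatorname{Im}W(\varepsilon x+\xi+iy)\,|\psi|^2dx+\varepsilon\operatorname{Im}\int s'\,\psi'\bar\psi\,dx ,$$
where $s$ and $s'$ are evaluated at $\varepsilon x+\xi$.

The first integrand on the right is nonnegative, and outside $X$ it is at least $cy|\psi|^2$. The second is supported in $X$. Hence
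$$cy\|\psi\|^2\le\|h\psi\|\,\|\psi\|+C\|\psi\|_{H^1(X)}^2 .$$

Apply Lemma 1(b) on each interval where $\varepsilon x+\xi\in\mathcal B_3$, and sum the squares. For some $c_*>0$ this gives
$$\|\psi\|_{H^1(X)}^2\le C\|h\psi\|^2+Ce^{-2c_*/\varepsilon}\|\psi\|^2 .$$
If $y\ge e^{-c_*/\varepsilon}$ and $\varepsilon$ is small, the last term can be absorbed into $cy\|\psi\|^2$. This proves (b). ∎

### 3.3. Conclusion

Let $L_\varepsilon(y)$ be the Lyapunov exponent of $V_\omega(x)-\mathcal E_y(\varepsilon x+\xi)$. Thus $L_\varepsilon(0)=\Theta$ and $L_0(0)=\Theta_0$. We may assume that $W$ is holomorphic near the strip $|\operatorname{Im}\zeta|\le2y_0$.

The function $\log\|M(n,0)\|$ is subharmonic and periodic in the phase, so its horizontal means are convex. Hence $L_\varepsilon$ is convex on $[-2y_0,2y_0]$. It is also uniformly bounded there, so it is uniformly Lipschitz on $[0,y_0]$.

Shift the phase by a complex number $\tau$. The resulting exponent is $L_\varepsilon(y+\operatorname{Im}\tau)$. By Lemmas 5(b) and 3(b), it is harmonic near $\tau=0$ when $e^{-c_*/\varepsilon}\le y\le y_0$. So $L_\varepsilon$ is affine on that interval. The Lipschitz bound now gives
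$$\Theta(E,\varepsilon)=2L_\varepsilon(y_0/2)-L_\varepsilon(y_0)+O(e^{-c_*/\varepsilon}).\tag{3.2}$$
The same argument at $\varepsilon=0$, using Lemma 5(a), gives $\Theta_0=2L_0(y_0/2)-L_0(y_0)$.

By Lemma 5(a), Proposition 4 applies to $\mathcal E_{y_0/2}$ and $\mathcal E_{y_0}$, uniformly in $E\in J$. Inserting the two expansions into (3.2) proves Theorem A. ∎

## 4. An almost vanishing discriminant

From now on $V$ and $W$ are as in Theorem B, and $\lambda_0\le10^{-3}$. Put
$$Q=\{(E,\alpha):E\in J_\alpha\},\qquad \mathcal E(\xi)=E-W(\xi).$$
The set $Q$ is open. In this section $\varepsilon=2\pi/q$, where $q$ is a large integer.

The operator $H_{\varepsilon,\zeta}$ is then $q$-periodic. Let $D(\zeta)=\operatorname{tr}M(q,0)$ be its discriminant at energy $E$.

**Proposition 6.** *Let $\lambda_0$ be small enough, and let $\mathcal N\subset Q$ be open and non-empty. For every large $q$ there is $(E,\alpha)\in\mathcal N$ such that*
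$$|D(\zeta)|\le Ce^{-q/40}\qquad\text{for }|\operatorname{Im}\zeta|\le1/40,$$
*where $C$ is an absolute constant.*

### 4.1. Geometry and elementary bounds

The edges $e_1,e_2,e_3,e_4$ lie within $\lambda_0$ of $0,\pi^2,\pi^2,4\pi^2$ respectively.

In family (I), $\mathcal E$ increases on $[0,\pi]$ from a value below $-1$ to a value in $(10,12)$.

In family (II), $\min W=-\frac32-\frac{\alpha^2}{12}$. Hence $5.6<E<5.9$ and $\mathcal E(0)<-1$. Since $\mathcal E'=(\alpha+6\cos\xi)\sin\xi$, the function $\mathcal E$ rises to a maximum in $(e_2,e_3)$. It then falls by $(6-\alpha)^2/12\in(0.007,0.021)$, so that $\mathcal E(\pi)\in(e_1,e_2)$.

In both families $\mathcal E\le-1/2$ on $[-\frac14,\frac14]$. Also there are $0<t_1<t_2<t_3<\pi$ such that:

* $\mathcal E'>0$ on $(0,t_2]$, with $\mathcal E(t_1)=e_1$ and $\mathcal E(t_2)=e_2$;
* $e_2<\mathcal E<e_3$ on $(t_2,t_3)$;
* $\mathcal E$ lies in the interior of a band on $(t_3,2\pi-t_3)$.

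The vertical branches lie over $\pm[t_1,t_2]$. The closed branch lies over $[t_3,2\pi-t_3]$.

We label points of the line by the slow variable $\xi=\varepsilon x+\operatorname{Re}\zeta$, and write $\Psi[\xi]$ for the Cauchy data at that point. Norms are still taken with respect to $dx$. The Prüfer angle $\theta$ of a real solution is defined by $\Psi=|\Psi|(\sin\theta,\cos\theta)$.

Let $n_0$ be the integrated density of states of $H^0$. It is continuous and non-decreasing, and strictly increasing on the bands.

Over a bounded interval $[\xi,\xi']$, the transfer matrix and the Prüfer angle satisfy, uniformly as $\varepsilon\to0$,
$$\varepsilon\log\|M\|\le\int_\xi^{\xi'}\gamma\big(\mathcal E(s+i\operatorname{Im}\zeta)\big)ds+o(1)\qquad(|\operatorname{Im}\zeta|\le1),\tag{4.1}$$
$$\varepsilon\big(\theta[\xi']-\theta[\xi]\big)=\pi\int_\xi^{\xi'}n_0(\mathcal E(s))\,ds+o(1)\qquad(\zeta\in\mathbb R).\tag{4.2}$$

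To see this, split the $x$-interval into blocks of a fixed integer length $\ell$. If the energy is frozen at $z$, the transfer matrix of a block has norm at most $C\ell e^{\ell\gamma(z)}$. For real $z$, the angle increases over the block by $\pi\ell n_0(z)+O(1)$. Each actual block converges uniformly to a frozen one as $\varepsilon\to0$. Sum over the blocks, let $\varepsilon\to0$, and then let $\ell\to\infty$.

### 4.2. Reduction to a double zero

The function $D$ is entire and real on $\mathbb R$. It is $\varepsilon$-periodic, by cyclicity of the trace. It is even, because $V$ and $W$ are even. Hence
$$D(\zeta)=D_0+2D_1\cos q\zeta+r(\zeta),\qquad r(\zeta)=2\sum_{k\ge2}D_k\cos kq\zeta .$$

For $V=0$ we have $\gamma(z)^2=(|z|-\operatorname{Re}z)/2$. The function $z=\mathcal E(\xi+i)$ has mean $E\ge4$. The mean of $|z|^2$ is
$$E^2+\tfrac12\big(\alpha^2\cosh2+\beta^2\cosh4\big)<E^2+93,$$
where $\beta=0$ in (I) and $\beta=3/2$ in (II). Two applications of the Cauchy–Schwarz inequality bound the mean of $\gamma(z)$ by
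$$\Big(\tfrac12\big(\sqrt{E^2+93}-E\big)\Big)^{1/2}\le\Big(\tfrac12\big(\sqrt{109}-4\big)\Big)^{1/2}<1.8 .$$

The exponent $\gamma$ is the logarithm of the spectral radius of the one-period transfer matrix. So it depends continuously on $V$, locally uniformly in $z$. We take $\lambda_0$ so small that the mean remains below $1.85$ throughout $Q$.

By (4.1), $|D|\le e^{1.9q}$ on $\operatorname{Im}\zeta=1$ for large $q$. Thus $|D_k|\le e^{(1.9-k)q}$, and
$$|r(\zeta)|\le3e^{-q/20}\qquad(|\operatorname{Im}\zeta|\le1/40).$$

It is now enough to find $(E,\alpha)\in\mathcal N$ such that
$$D(\varepsilon/4)=D'(\varepsilon/4)=0.\tag{4.3}$$
Indeed, $q\varepsilon/4=\pi/2$, so (4.3) says that $D_0=-r(\varepsilon/4)$ and $2qD_1=r'(\varepsilon/4)$. Both are $O(e^{-q/20})$, and Proposition 6 follows.

### 4.3. Choice of constants

On $|\xi|\le\frac14$, the distance from $\mathcal E$ to $\Sigma$ exceeds $0.4$. By Lemma 1(b), there is an absolute constant $c_0>0$ such that, for small $\varepsilon$, every solution with $L^2$ norm at most $1$ on this interval satisfies
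$$|\Psi[0]|\le e^{-c_0/\varepsilon}.\tag{4.4}$$
The same holds if $W$ is replaced by the constant $W(0)$ on $\xi<0$.

As $V\to0$, the exponent $\gamma$ tends to zero uniformly on a real neighbourhood of $\pi^2$. Our last requirement on $\lambda_0$ is that
$$\pi\max_{[e_2,e_3]}\gamma<c_0 .$$

Fix $(E_0,\alpha_0)\in\mathcal N$, with its points $t_1,t_2,t_3$. Make the following choices, in order.

1. Choose $a\in(0,t_1)$ and $b_0\in(t_2,t_3)$ such that $\mathcal E'>0$ on $[a,b_0]$ and $\int_a^{t_3}\gamma(\mathcal E)<c_0$.

2. Choose a compact interval $I_0\subset(t_2,t_3)$ with $b_0$ in its interior. Lemma 1(b) gives $c_1\in(0,c_0)$ such that, for nearby parameters and small $\varepsilon$, every solution of norm at most $1$ over $I_0$ satisfies $|\Psi[b_0]|\le e^{-c_1/\varepsilon}$.

3. Choose $b\in(\max I_0,t_3)$ so close to $t_3$ that $\int_b^{2\pi-b}\gamma(\mathcal E)<c_1/4$. This is possible because $\gamma$ vanishes on the bands.

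4. Choose a closed rectangle $\mathcal R\subset\mathcal N$, centred at $(E_0,\alpha_0)$, on which these properties persist. Require also that, on $\mathcal R$, we have $\mathcal E<e_1$ on $[0,(a+t_1)/2]$ and $e_2<\mathcal E<e_3$ on $[\min I_0,b]$.

All estimates in the rest of this section are uniform on $\mathcal R$.

### 4.4. A single ladder

Let $\tilde W$ equal $W$ on $[0,b]$, and extend it continuously by constants. Put
$$P_\zeta=H^0+\tilde W(\varepsilon x+\zeta),\qquad\zeta\in\mathbb R .$$
Neither $\mathcal E(0)$ nor $\mathcal E(b)$ lies in $\Sigma$. So $E$ is not in the essential spectrum of $P_\zeta$.

Suppose that $E$ is an eigenvalue, with real normalized eigenfunction $\phi$. Apply Lemma 1(b) on the half-lines $\xi\le(a+t_1)/2$ and $\xi\ge\min I_0$. It shows that $\phi$ has mass $1-o(1)$ over $[a,b_0]$. Hence
$$-\int\tilde W'(\varepsilon x+\zeta)\,\phi^2\,dx\ge c>0.\tag{4.5}$$
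By (4.4), choice 2, and Lemma 1(b) on $\xi\ge b_0$, we also have
$$|\Phi[0]|\le e^{-c_0/\varepsilon},\qquad|\Phi[\xi]|\le Ce^{-c_1/\varepsilon}\quad(\xi\ge b_0).\tag{4.6}$$

Define functions of $(E,\alpha)$ by
$$N_-=\int_0^bn_0(\mathcal E)\,d\xi,\qquad N_+=\int_b^\pi n_0(\mathcal E)\,d\xi,\qquad N=N_-+N_+ .$$

**Lemma 7.** *For small $\varepsilon$ there is a $C^1$ function $Z$ on $\mathcal R$ such that*
$$E\in\sigma(P_\zeta)\iff\zeta\in Z(E,\alpha)+\varepsilon\mathbb Z .$$
*Moreover, $|\partial_EZ|\le C$ and $Z=b-N_-+o(1)$.*

*Proof.* Let $\theta^0_-$ be the Prüfer angle of the Floquet solution of $H^0$ at energy $\mathcal E(0)$ that decays at $-\infty$. Let $\theta_+^0$ be that of the Floquet solution at energy $\mathcal E(b)$ that decays at $+\infty$. Choose both smoothly on $\mathcal R$. The first energy is below $\Sigma$ and the second is in the first gap. So
$$\theta^0_-(x+1)=\theta^0_-(x),\qquad\theta_+^0(x+1)=\theta_+^0(x)+\pi .$$

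Let $\theta_\pm(x,\zeta)$ be the Prüfer angles for $P_\zeta-E$ that agree with $\theta^0_\pm$ near $\pm\infty$. Put $\Delta=\theta_--\theta_+$. Translating $x$ by $1$ gives
$$\Delta(x,\zeta+\varepsilon)=\Delta(x+1,\zeta)+\pi.\tag{4.7}$$

The condition $\Delta\in\pi\mathbb Z$ does not depend on $x$, and it holds exactly when $E$ is an eigenvalue. Hence $\lfloor\Delta/\pi\rfloor$ does not depend on $x$. By (4.7), it increases by $1$ when $\zeta$ increases by $\varepsilon$.

At an eigenvalue, the usual variation formula for Prüfer angles gives
$$\partial_E\Delta=\frac1{|\Phi(x)|^2},\qquad\partial_\zeta\Delta=-\frac1{|\Phi(x)|^2}\int\tilde W'\phi^2 .$$
The second quantity is positive by (4.5). Therefore $\Delta(0,\cdot)$ takes each value $k\pi$ exactly once.

Let $Z$ be its zero. By (4.7), the value $k\pi$ is taken at $Z+k\varepsilon$. The implicit function theorem and (4.5) show that $Z$ is $C^1$ and that $|\partial_EZ|\le C$.

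At $\zeta=Z$ the two angles coincide. Their common value is $O(1)$ at $\xi=0$, and it is $\pi(b-Z)/\varepsilon+O(1)$ at $\xi=b$. Now (4.2) gives $b-Z=N_-+o(1)$. ∎

### 4.5. Following one eigenvalue

For real $\zeta$, the zeros of the discriminant as a function of $E$ are real and simple, with one in each band. Denote them by $E_1(\alpha,\zeta)<E_2(\alpha,\zeta)<\cdots$. They are the eigenvalues for the boundary condition $\psi(x+q)=i\psi(x)$. They are analytic in $(\alpha,\zeta)$ and even in $\zeta$.

By Sturm oscillation and (4.2), the number of these zeros below $E$ is
$$\varepsilon^{-1}\big(2N(E,\alpha)+o(1)\big).\tag{4.8}$$

The function $N$ is continuous, and strictly increasing in $E$. So its level set through $(E_0,\alpha_0)$ contains a continuous graph $E=\hat E(\alpha)$, $\alpha_0\le\alpha\le\alpha_1$, lying in the interior of $\mathcal R$, for some $\alpha_1>\alpha_0$. We claim that
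$$N_-(\hat E(\alpha_1),\alpha_1)<N_-(E_0,\alpha_0).\tag{4.9}$$

Put $E'=E_0+(\alpha_1-\alpha_0)\cos b$. Passing from $(E_0,\alpha_0)$ to $(E',\alpha_1)$ changes $\mathcal E(\xi)$ by $(\alpha_1-\alpha_0)(\cos b-\cos\xi)$. This change is negative on $[0,b)$ and positive on $(b,\pi]$. On part of each interval, $\mathcal E$ lies inside a band. So $N_-$ strictly decreases and $N_+$ strictly increases.

If $\hat E(\alpha_1)\le E'$, then (4.9) follows from monotonicity in $E$. If $\hat E(\alpha_1)>E'$, then $N_+(\hat E(\alpha_1),\alpha_1)>N_+(E_0,\alpha_0)$. In that case (4.9) follows because $N$ is constant on the graph.

Now take $j=\lfloor2N(E_0,\alpha_0)/\varepsilon\rfloor$. By (4.8), $E_j(\alpha,\varepsilon/4)\to\hat E(\alpha)$ uniformly on $[\alpha_0,\alpha_1]$. By (4.9) and Lemma 7, the range of the continuous function
$$\alpha\mapsto Z\big(E_j(\alpha,\varepsilon/4),\alpha\big),\qquad\alpha\in[\alpha_0,\alpha_1],\tag{4.10}$$
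has length bounded below independently of $q$. For large $q$, this range therefore meets both $\varepsilon/4+\varepsilon\mathbb Z$ and $-\varepsilon/4+\varepsilon\mathbb Z$.

**Lemma 8.** *Let $q$ be large, $\alpha\in[\alpha_0,\alpha_1]$, $\zeta=\pm\varepsilon/4$ and $E=E_j(\alpha,\zeta)$. If $Z(E,\alpha)\in\zeta+\varepsilon\mathbb Z$, then $\partial_\zeta E_j(\alpha,\zeta)<0$.*

*Proof.* Let $\psi$ be the eigenfunction with $\psi(x+q)=i\psi(x)$, normalized on a period. Then
$$\partial_\zeta E_j=\int_0^qW'(\varepsilon x+\zeta)|\psi|^2dx .$$
Since $W'\le-c$ on $[a,b_0]$, it suffices to show that $\psi$ has mass $o(1)$ on the rest of the period $[-b,2\pi-b]$. We treat four regions.

*The region $[0,a]$.* Apply Lemma 1(b) on $|\xi|\le(a+t_1)/2$.

*The region $[b_0,b]$.* By Lemma 7, $E$ is an eigenvalue of $P_\zeta$. Its eigenfunction $\phi$ solves the same equation as $\psi$ over $[0,b]$. By (4.4) and (4.6), their Wronskian there has modulus at most $e^{-2c_0/\varepsilon}$.

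Choose $\xi_1\in[a,b_0]$ with $|\Phi[\xi_1]|\ge c\sqrt\varepsilon$. Write $\Psi[\xi_1]=\mu\Phi[\xi_1]+v$, with $v\perp\Phi[\xi_1]$. Since $|\Psi|\le C$, we have $|\mu|\le C\varepsilon^{-1/2}$. The bound on the Wronskian gives $|v|\le C\varepsilon^{-1/2}e^{-2c_0/\varepsilon}$.

By (4.1) and choice 1, transfer matrices within $[a,b]$ have norm at most $e^{c_0/\varepsilon}$. Together with (4.6), this gives
$$|\Psi[\xi]|\le C\varepsilon^{-1/2}\big(e^{-c_1/\varepsilon}+e^{-c_0/\varepsilon}\big)\qquad(b_0\le\xi\le b).$$

*The region $[b,2\pi-b]$.* The last estimate, (4.1) and choice 3 give $|\Psi[\xi]|\le e^{-c_1/(2\varepsilon)}$ here. In particular, $|\Psi[-b]|=|\Psi[2\pi-b]|\le e^{-c_1/(2\varepsilon)}$.

*The region $[-b,0]$.* Since $V$ and $W$ are even, $\tilde\psi(x)=\psi(-x)$ solves $(P_{-\zeta}-E)\tilde\psi=0$ on the interval $0\le\varepsilon x-\zeta\le b$. Its Cauchy data at both ends are at most $e^{-c_1/(2\varepsilon)}$ in norm.

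The point $-\zeta$ is at distance $\varepsilon/2$ from $Z(E,\alpha)+\varepsilon\mathbb Z$. Since $|\partial_EZ|\le C$, Lemma 7 gives $\operatorname{dist}(E,\sigma(P_{-\zeta}))\ge c\varepsilon$.

Let $\chi$ be a cutoff supported in this interval and equal to $1$ except within $x$-distance $1$ of its ends. Then
$$\|\chi\tilde\psi\|\le C\varepsilon^{-1}\|[P_{-\zeta},\chi]\tilde\psi\|\le C\varepsilon^{-1}e^{-c_1/(2\varepsilon)}.$$
So the mass is $o(1)$ in all four regions. ∎

*Proof of Proposition 6.* Where the function (4.10) lies in $\varepsilon/4+\varepsilon\mathbb Z$, Lemma 8 gives $\partial_\zeta E_j(\alpha,\varepsilon/4)<0$.

Where it lies in $-\varepsilon/4+\varepsilon\mathbb Z$, Lemma 8 gives $\partial_\zeta E_j(\alpha,-\varepsilon/4)<0$. Since $E_j$ is even in $\zeta$, this means $\partial_\zeta E_j(\alpha,\varepsilon/4)>0$.

So $\partial_\zeta E_j(\alpha,\varepsilon/4)=0$ for some intermediate $\alpha$. Differentiating the identity $D=0$ along $E=E_j(\alpha,\zeta)$ shows that (4.3) holds at $E=E_j(\alpha,\varepsilon/4)$. ∎

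## 5. Proof of Theorem B

Let $R_\varphi$ be rotation by the angle $\varphi$, and let $\|\cdot\|_{\mathbb T}$ be the distance to $\mathbb Z$. We use the following special case of [AFK, Theorem 1.3].

**KAM theorem (Avila–Fayad–Krikorian).** *There is an absolute $\delta>0$ with the following property. Let $\varepsilon/2\pi$ be irrational, with continued fraction denominators $q_i$. Let $A:\mathbb R/2\pi\mathbb Z\to SL(2,\mathbb R)$ extend holomorphically to $|\operatorname{Im}\zeta|<1/80$, and be $\delta$-close there to a constant rotation. Suppose that its fibered rotation number $\rho\in\mathbb R/\mathbb Z$ over $\zeta\mapsto\zeta+\varepsilon$ satisfies*
$$\|2q_i\rho\|_{\mathbb T}>\tfrac14\max\big(q_{i+1}^{-1/4},q_i^{-1}\big)\qquad\text{for all }i\ge0.\tag{5.1}$$
*Then the cocycle is analytically conjugate to a cocycle of rotations.*

Let $A(\zeta)=M(1,0)$ be the one-step transfer matrix of $H_{\varepsilon,\zeta}-E$. It is analytic in $(\zeta,E,\alpha,\varepsilon)$, and
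$$M(n,0)=A(\zeta+(n-1)\varepsilon)\cdots A(\zeta).$$
Fix $\mathcal N$ and a large $q$. Let $(E_*,\alpha_*)\in\mathcal N$ be given by Proposition 6, and put $\varepsilon_*=2\pi/q$.

**Step 1: a normal form at $(E_*,\alpha_*,\varepsilon_*)$.** Work on the annulus $\{|\operatorname{Im}\zeta|<1/40\}/2\pi\mathbb Z$. There we can write $D=2\cos\vartheta$, where $\vartheta=\pi/2+O(e^{-q/40})$ is holomorphic, $\varepsilon_*$-periodic and real on $\mathbb R$.

Holomorphic line bundles on an annulus are trivial. So $M(q,0)$ has a nowhere vanishing holomorphic eigenvector $v(\zeta)$ with eigenvalue $e^{i\vartheta}$. The vector $v^*(\zeta)=\overline{v(\bar\zeta)}$ has eigenvalue $e^{-i\vartheta}$.

The matrix with columns $(v+v^*)/2$ and $\pm(v-v^*)/(2i)$ is invertible on the annulus and real on $\mathbb R$. Choose the sign so that its determinant is positive on $\mathbb R$. The determinant then has winding number zero, so it has a holomorphic square root. Dividing by this root gives a matrix $B(\zeta)$ of determinant $1$.

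The matrix $A(\zeta)$ maps the two eigenlines at $\zeta$ to the corresponding eigenlines at $\zeta+\varepsilon_*$. Consequently
$$B(\zeta+\varepsilon_*)^{-1}A(\zeta)B(\zeta)=R_{\varphi(\zeta)},\qquad\sum_{k=0}^{q-1}\varphi(\zeta+k\varepsilon_*)=\pm\vartheta(\zeta)+2\pi l .$$
Here $l\in\mathbb Z$, and $\varphi$ is holomorphic in the strip and real on $\mathbb R$. Comparing the second identity at $\zeta$ and at $\zeta+\varepsilon_*$ shows that $\varphi$ is $2\pi$-periodic.

Put $g(\zeta)=q^{-1}\sum_{k=0}^{q-1}k\,\varphi(\zeta+k\varepsilon_*)$. Then
$$g(\zeta+\varepsilon_*)-g(\zeta)=\varphi(\zeta)-q^{-1}\big(\pm\vartheta(\zeta)+2\pi l\big).$$
Replace $B(\zeta)$ by $B(\zeta)R_{g(\zeta)+m\zeta}$, with $m\in\mathbb Z$. The conjugated cocycle becomes
$$R_{\varphi_*+O(e^{-q/40})},\qquad\varphi_*=\frac{\pm\pi/2+2\pi(l-m)}q .$$
Choose $m$ so that $|\varphi_*-\pi/2|\le\pi/q$. The rotation number is $\rho=\varphi_*/2\pi+O(e^{-q/40})$. So both $\|2\rho\|_{\mathbb T}$ and $\|2q\rho\|_{\mathbb T}$ equal $\frac12+o(1)$ as $q\to\infty$.

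**Step 2: nearby parameters.** Keep $q$ and $B$ fixed. For $(E,\alpha,\varepsilon)$ near $(E_*,\alpha_*,\varepsilon_*)$, put
$$\tilde A(\zeta)=B(\zeta+\varepsilon)^{-1}A(\zeta)B(\zeta).$$
Let $\rho$ be its rotation number, averaged over $\zeta$ if $\varepsilon/2\pi$ is rational.

The function $\rho$ is jointly continuous in $(E,\alpha,\varepsilon)$, since it is uniformly within $O(1/n)$ of the averaged rotation per step over $n$ steps. As a function of $E$, it equals half the phase-averaged integrated density of states, up to a sign and an additive constant.

At $(\alpha_*,\varepsilon_*)$, the energy $E_*$ lies inside a band for every real $\zeta$, because $|D|<2$. So $\rho$ is not constant on any interval around $E_*$.

We can therefore choose an interval $I\ni E_*$, a neighbourhood $\mathcal O$ of $(\alpha_*,\varepsilon_*)$, and $\kappa>0$, such that for $E\in I$ and $(\alpha,\varepsilon)\in\mathcal O$:

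* $(E,\alpha)\in\mathcal N$;
* $\tilde A$ is $\delta$-close to $R_{\varphi_*}$ on $|\operatorname{Im}\zeta|\le1/80$;
* $\|2\rho\|_{\mathbb T}>1/4$ and $\|2q\rho\|_{\mathbb T}>1/4$;
* the interval $\rho(I)$ has length at least $\kappa$.

As $\varepsilon/2\pi$ increases to $1/q$ through irrational values, we have $q_0=1$, $q_1=q$ and $q_2\to\infty$. Thus (5.1) holds on $I$ for $i=0,1$. The set of $\rho$ that violate (5.1) for some $i\ge2$ has measure at most
$$\sum_{i\ge2}q_i^{-1/4}\le Cq_2^{-1/4}.$$
This is less than $\kappa/2$ once $\varepsilon$ is close enough to $\varepsilon_*$.

**Step 3: absolutely continuous spectrum.** For such $(\alpha,\varepsilon)$, let $X$ be the set of $E\in I$ at which (5.1) holds. Then $\rho(X)$ has positive measure.

At each $E\in X$ the cocycle is conjugate to rotations. This implies $|\rho(E')-\rho(E)|\le C_E|E'-E|$ for $E'$ near $E$. A function that is Lipschitz at every point of a null set maps it to a null set. So $X$ has positive measure. (This argument is from [AFK].)

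For $E\in X$ and every real $\zeta$, all solutions of $H_{\varepsilon,\zeta}\psi=E\psi$ are bounded. Hence $\Theta=0$ on $X$. For a bounded potential, any set of positive measure on which all solutions are bounded carries absolutely continuous spectrum [S]. This applies to $X$ for every real $\zeta$.

**Step 4: a fixed $W$.** Let $I_1\times I_2\subset Q$ be an open rectangle with rational vertices, and let $k\ge1$. Call $\alpha\in I_2$ *good* if conclusions 1 and 2 of Theorem B hold, with $J=I_1$, for all $\varepsilon\notin2\pi\mathbb Q$ in some open subinterval of $(0,1/k)$.

Apply Steps 1–3 to $\mathcal N=I_1\times I_2'$, where $I_2'\subset I_2$ is any open interval, and take $q>2\pi k$ large. This shows that the good $\alpha$ contain a dense open subset of $I_2$.

Remove the remaining nowhere dense set for each of the countably many triples $(I_1,I_2,k)$. What is left is a residual set of $\alpha$, and each of its elements has the property stated in Theorem B. ∎

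## References

[A] A. Avila, *Global theory of one-frequency Schrödinger operators*, Acta Math. 215 (2015).

[AFK] A. Avila, B. Fayad, R. Krikorian, *A KAM scheme for SL(2,ℝ) cocycles with Liouvillean frequencies*, Geom. Funct. Anal. 21 (2011); arXiv:1001.2878.

[CT] J.-M. Combes, L. Thomas, *Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators*, Comm. Math. Phys. 34 (1973).

[FK1] A. Fedotov, F. Klopp, *On the singular spectrum for adiabatic quasi-periodic Schrödinger operators on the real line*, Ann. Henri Poincaré 5 (2004); arXiv:math-ph/0304035.

[FK2] A. Fedotov, F. Klopp, *Weakly resonant tunneling interactions for adiabatic quasi-periodic Schrödinger operators*, arXiv:math-ph/0408006.

[H] M. Herman, *Une méthode pour minorer les exposants de Lyapounov et quelques exemples montrant le caractère local d'un théorème d'Arnold et de Moser sur le tore de dimension 2*, Comment. Math. Helv. 58 (1983).

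[HM] R. Han, C. A. Marx, *Large coupling asymptotics for the Lyapunov exponent of quasi-periodic Schrödinger operators with analytic potentials*, arXiv:1612.04321.

[J] R. Johnson, *Exponential dichotomy, rotation number, and linear differential operators with bounded coefficients*, J. Differential Equations 61 (1986).

[JM] S. Jitomirskaya, C. A. Marx, *Analytic quasi-periodic Schrödinger operators and rational frequency approximants*, Geom. Funct. Anal. 22 (2012).

[MN] M. Marx, H. Najar, *On the singular spectrum for adiabatic quasiperiodic Schrödinger operators*, Adv. Math. Phys. 2010, Article ID 145436; arXiv:0811.3745.

[PF] L. Pastur, A. Figotin, *Spectra of Random and Almost-Periodic Operators*, Springer, 1992.

[R] D. Ruelle, *Analycity properties of the characteristic exponents of random matrix products*, Adv. Math. 32 (1979).

[S] B. Simon, *Bounded eigenfunctions and absolutely continuous spectra for one-dimensional Schrödinger operators*, Proc. Amer. Math. Soc. 124 (1996).

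[SS] E. Sorets, T. Spencer, *Positive Lyapunov exponents for Schrödinger operators with quasi-periodic potentials*, Comm. Math. Phys. 142 (1991).
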